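# Minimax robust matrix completion with no assumption beyond the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the completion of a $d_1\times d_2$ matrix of rank $r$ from $n$ noisy random entries, a fraction $\epsilon$ of which is replaced by an adversary. The matrix may be coherent, and its entries and condition number may be arbitrarily large. Some rows and columns then cannot be estimated, so we leave a fraction $\eta$ of them out of the loss. Up to logarithmic factors, we determine the minimax error and attain it in polynomial time. With $d=d_1+d_2$ and noise level $\sigma$, the error is finite exactly when $\eta\gtrsim\sqrt{r\epsilon}+rd/n$, and it is then of order
$$\sigma\Big(\sqrt{rd/n}+\epsilon\sqrt r/\eta\Big).$$
A second estimator is accurate to within $\sigma$ on all but a fraction $\tilde O(r\epsilon+rd/n)$ of the entries. Both estimators come from a logarithmic loss with a log-determinant penalty and adjustable weights on rows and columns. This objective is not convex, but we prove that a sequence of convex steps can stop only at an accurate estimate.

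## 1 Introduction

Robust high-dimensional statistics looks for tractable estimators that lose as little as possible when an adversary alters a fraction $\epsilon$ of the sample. For sparse and low-rank regression with corrupted labels, Thompson [20] obtained error bounds that are free of the size of the parameter and almost linear in $\epsilon$. His bound for matrix completion has a different form. If the matrix has rank $r$ and its entries are at most a known number $\mathsf a$ in absolute value, the root mean squared error is, up to logarithms,
$$(\mathsf a\vee\sigma)\Big(\sqrt{rd/n}+\sqrt\epsilon\Big).\tag{1}$$

This bound does not vanish with the noise, and it says nothing when $\mathsf a$ is unavailable. Yet it cannot be improved in Frobenius loss, because the adversary can erase a few rows. A second line of work obtains exact recovery, but assumes that the matrix is incoherent and that no row or column is heavily corrupted.

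In both approaches, a small part of the matrix dictates the guarantee for all of it. We ask how small that part is, and how well the rest can be estimated. We require four things.

- (a) *Only the rank is restricted.* There is no condition on coherence, spikiness, singular values or the size of the entries.
- (b) *The error is proportional to the noise.* In particular, noiseless data give exact recovery.
- (c) *The dependence on $n$, $r$ and $\epsilon$ is optimal.* The adversary sees the whole sample and may change positions as well as labels.
- (d) *The estimator runs in polynomial time.*

Section 2 describes the model and the estimator, and Section 3 compares our work with earlier results. Section 4 states the theorems and Section 5 discusses their limits. All proofs are in the supplement.

## 2 Framework

Let $p=d_1d_2$ and $d=d_1+d_2$. The Frobenius, nuclear and operator norms are $\|\cdot\|_F$, $\|\cdot\|_N$ and $\|\cdot\|_{\rm op}$.

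A *line* is a row or a column. We write $j$ for rows, $k$ for columns and $\ell$ for either. For a set $H$ of lines, $Z_{\setminus H}$ is the matrix $Z$ with those lines set to zero.

### 2.1 Robust matrix completion

**Assumption 1 (Sampling and noise).** The triples $(j_i^\circ,k_i^\circ,\xi_i)$, $i\in[n]$, are iid. The position has a law $\Pi$ with $1/\mu\le p\,\Pi_{jk}\le\mu$. For a known $\sigma>0$,
$$\mathbb E[e^{a\xi_i}\mid j_i^\circ,k_i^\circ]\le e^{a^2\sigma^2/2}\qquad\text{for all }a\in\mathbb R.$$
The clean labels are $y_i^\circ=B^*_{j_i^\circ k_i^\circ}+\xi_i$.

The law of the noise may depend on the position. Noiseless data satisfy the assumption for every $\sigma>0$.

**Assumption 2 (Adversarial contamination).** We observe $(j_i,k_i,y_i)$, $i\in[n]$. These equal $(j_i^\circ,k_i^\circ,y_i^\circ)$ except for at most $\epsilon n$ indices, which are chosen and overwritten with full knowledge of $B^*$ and the clean sample.

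We use two losses:
$$\mathcal L_\eta(\hat B,B^*)=\min_H\frac{\|(\hat B-B^*)_{\setminus H}\|_F}{\sqrt p},\qquad 
\mathcal E(\hat B,B^*)=\frac1p\sum_{j,k}\min\Big\{\frac{(\hat B-B^*)_{jk}^2}{\sigma^2},1\Big\}.$$
The minimum is over sets $H$ with at most $\eta d_1$ rows and $\eta d_2$ columns. The loss $\mathcal E$ bounds the fraction of entries with error at least $\sigma$.

### 2.2 The estimator

The tuning parameters are $s,\kappa,\lambda>0$ and $h\ge t\ge1$. Each line has a *price*:
$$\pi_j=\frac1{\lambda d_1},\qquad\pi_k=\frac{\lambda}{d_2},\qquad \pi(H)=\sum_{\ell\in H}\pi_\ell .$$
Thus $\pi_j\pi_k=1/p$. The main case is $\lambda=1$.

We rescale by $Z^*=B^*/(s\sqrt p)$ and $\bar y=y/s$. The design operator is $\mathfrak X_i(Z)=\sqrt p\,Z_{j_ik_i}$, with adjoint $\mathfrak X^*$. Given a weight $w_\ell$ for each line, put
$$(Z^w)_{jk}=w_jw_kZ_{jk},\qquad w_{(i)}=w_{j_i}w_{k_i}.$$

**Definition 1 (States and objective).** A *state* is a triple $(Z,\nu,w)\in\mathbb R^{d_1\times d_2}\times\mathbb R^n\times(0,1]^d$ with
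$$\|(\mathfrak X^*\nu)^w\|_{\rm op}\le n,\qquad \max_i w_{(i)}|\nu_i|\le h.\tag{2}$$
Its residuals are $x_i=w_{(i)}(\bar y_i-\mathfrak X_i(Z)-\nu_i)$, and its objective is
$$\Phi=\frac{th}{n}\sum_i\log\Big(1+\frac{|x_i|}h\Big)+\operatorname{ld}(Z^w)+\kappa\sum_\ell\pi_\ell\log\frac1{w_\ell}.$$
Here $\operatorname{ld}(Z)=\sum_q\log(1+\sigma_q(Z))$, where the $\sigma_q(Z)$ are the singular values of $Z$.

The vector $\nu$ is a guess for the noise. The weights let the estimator shrink a line, at a cost, without giving it up for good.

For a state, define
$$\omega_i=\frac tn\cdot\frac h{h+|x_i|},\qquad W_1=\big(I+(Z^wZ^{w\top})^{1/2}\big)^{-1/2},\qquad W_2=\big(I+(Z^{w\top}Z^w)^{1/2}\big)^{-1/2}.$$
Let $\Lambda_1=I-W_1^2$ and $\Lambda_2=I-W_2^2$, and let $\Lambda_{\ell\ell}$ be the diagonal entry belonging to line $\ell$. The *load* of a line and the *total load* are
$$M_\ell=\sum_{i\text{ on }\ell}\omega_i|x_i|+\Lambda_{\ell\ell},\qquad M=\sum_i\omega_i|x_i|+\operatorname{tr}\Lambda_1 .$$

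**Algorithm.** Start from $Z=0$, $\nu=0$, $w=\mathbf 1$.

1. While some line has $M_\ell>4\kappa\pi_\ell$, halve $w_\ell$.
2. Minimize, to additive accuracy $1$,
$$J(Z',\nu',u)=4\sum_i\omega_iw_{(i)}\big|\bar y_i-\mathfrak X_i(Z')-\nu'_i\big|+4\|W_1Z'^{\,w}W_2\|_N+\frac\kappa2\sum_\ell\pi_\ell(u_\ell-1),$$
subject to $u_\ell\ge\max\{1/4,w_\ell^2\}$ and to $(Z',\nu',w/\sqrt u)$ being a state.
3. If the value found is at most $M-1$, move to that state and return to Step 1. Otherwise output $\hat B=s\sqrt p\,Z$ and $D=\{\ell:w_\ell\le1/2\}$.

Step 2 is a convex program. Indeed, with $N=(\mathfrak X^*\nu')^w/n$, condition (2) for the new state reads
$$\begin{pmatrix}\operatorname{diag}(u_j)&N\\N^\top&\operatorname{diag}(u_k)\end{pmatrix}\succeq0,\qquad w_{(i)}|\nu_i'|\le h\sqrt{u_{j_i}u_{k_i}}.$$

## 3 Contributions and related work

### 3.1 Robust matrix completion

Klopp, Lounici and Tsybakov [14] proved minimax rates when both the matrix and the corruptions are bounded. Thompson [20] removed the bound on the corruptions and obtained (1). See [19] for related results. These works follow the theory of spikiness and sup-norm constraints [17], and their rates scale with the constraint.

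Exact recovery despite outliers was established for incoherent matrices in [3, 5, 7], and the noisy case was treated in [6]. These results require the outliers to be random or to be few in every line. Recent work on optimal sample sizes [2, 12, 22] concerns incoherent matrices without outliers.

Theorem 1 needs none of these conditions. It replaces $\mathsf a\vee\sigma$ in (1) by $\sigma$. At a fixed $\eta$, it also makes the contamination term almost linear in $\epsilon$, as in regression. The price is that some lines are left out, and Proposition 2 shows that their number is nearly the smallest possible.

### 3.2 Completion without incoherence

The closest earlier work is by Kelner, Li, Liu, Sidford and Tian [13], who introduced the measurement of error outside a small set of lines. From $\tilde O(d^{1+o(1)}r)$ entries of an arbitrary rank-$r$ matrix, they recover 99% of the rows and columns, with error at most the Frobenius norm of the noise matrix.

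Their algorithm is much faster than ours. However, their guarantee does not allow gross outliers, and for random noise it stays at the level $\sigma$ as $n$ grows. Our bound allows outliers and decreases at the minimax rate. For constant $\eta$, it needs $O(dr\log^2(er))$ samples.

### 3.3 Comments on the proofs

The convex step combines the log-determinant heuristic of Fazel, Hindi and Boyd [9] with reweighted $\ell_1$ minimization [4]. Such schemes can have bad limit points [15]. Our main observation is that line weights prevent this. The proof has three parts.

1. Any error matrix becomes evenly spread once a few of its lines are shrunk (Lemma 7). This is a two-sided, nuclear-norm version of the reweighting lemma of Cohen et al. [8]. A related covering lemma appears in [13].
2. The number of these lines is proportional to $M$. After Step 1, together they carry only a small fraction of $M$.
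3. Correcting the estimate off these lines therefore lowers $\Phi$, unless $M$ is already of order $r$.

We also need a lower bound on the empirical norm of evenly spread matrices. It is close to the max-norm bounds of Foygel and Srebro [10]. We prove it by the PAC-Bayesian method, following ideas of McAllester [16] and Oliveira [18]. As in [20], the deterministic and probabilistic arguments are kept apart.

## 4 Formal results

From now on, $C,C_1,C_2,C_3$ and the constants hidden in $\lesssim$ depend only on $\mu$. For $\delta\in(0,1)$, put
$$v=\log\frac{4nd}\delta,\qquad\bar\epsilon=\epsilon+\frac vn,\qquad r_{n,\delta}=\sqrt{\frac{r(d+v)}n}+\frac{v\sqrt{rp}}n .$$
The first term of $r_{n,\delta}$ dominates once $n\ge dv^2$. Given $\eta\in(0,1)$, let $h_0=2\sigma\sqrt{\log(e/\bar\epsilon)}$ and tune the algorithm by
$$t=\frac{C_1r}\eta,\qquad s=C_2\Big(\frac{\sigma r_{n,\delta}}{\sqrt r}+\frac{h_0\bar\epsilon}\eta\Big),\qquad h=t\vee\frac{h_0}s,\qquad\kappa=\frac{t}{10^7K^3}.\tag{3}$$
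Here $K$ is the constant of Proposition 11. The constant $C_1$ is large in terms of $K$, and $C_2\ge C_1$ is large.

**Theorem 1 (Robust matrix completion).** *Let Assumptions 1 and 2 hold, and suppose that*
$$n\ge C\,\frac{rd}\eta\log^2\frac{er}\eta,\qquad\bar\epsilon\le\frac{\eta^2}{Cr}.$$
*Run the algorithm with $\lambda=1$ and tuning (3). With probability at least $1-\delta$, simultaneously for all $B^*$ of rank at most $r$ and all adversaries,*
$$\mathcal L_\eta(\hat B,B^*)\lesssim\sigma\,r_{n,\delta}+\sigma\,\frac{\sqrt r}\eta\,\bar\epsilon\sqrt{\log(e/\bar\epsilon)}.$$
*The running time is polynomial in $n$, $d$ and $\log(2+\|y\|_\infty/\sigma)$.*

Without noise, $\sigma$ can be taken as small as we like, at a cost polynomial in $\log(1/\sigma)$. In particular, an integer matrix is recovered exactly, by rounding, outside a fraction $\eta$ of its rows and columns.

Both conditions and both main terms of Theorem 1 are necessary up to logarithms, even for estimators with unlimited computing time.

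**Proposition 2 (Lower bounds).** *Let $\Pi$ be uniform and the noise be $\mathcal N(0,\sigma^2)$. Let $\eta\le1/21$ and $r\le\eta(d_1\wedge d_2)$. Fix any estimator $\hat B$. In each case below, there are a matrix $B^*$ of rank at most $r$ and an adversary, who changes only labels, such that the stated inequality holds with probability at least $1/4$.*

*(i) For an absolute constant $c>0$,*
$$\mathcal L_\eta(\hat B,B^*)\ge c\,\sigma\big(\sqrt{rd/n}+\epsilon\sqrt r/\eta\big).$$

*(ii) If $n\le rd/(210\eta)$ or $\epsilon\ge324\eta^2/r$, then $\mathcal L_\eta(\hat B,B^*)\ge R$, for any prescribed $R$. This holds even without noise.*

The lines left out in Theorem 1 contain a fraction of order $\sqrt{r\epsilon}$ of the entries. Combining several values of $\lambda$ improves this to almost $r\epsilon$.

**Theorem 3 (Entrywise guarantee).** *Let Assumptions 1 and 2 hold. There is an estimator $\tilde B$, with running time polynomial in the same quantities, such that with probability at least $1-\delta$, simultaneously for all $B^*$ of rank at most $r$ and all adversaries,*
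$$\mathcal E(\tilde B,B^*)\lesssim r\Big(\bar\epsilon+\frac dn\Big)v^4 .$$

For a noiseless integer matrix, take $\sigma=1/2$. Rounding $\tilde B$ then gives all but a fraction $\tilde O(r\epsilon+rd/n)$ of the entries exactly.

## 5 Discussion

Theorem 1 and Proposition 2 show that, in the loss $\mathcal L_\eta$, robust matrix completion has no polynomial gap between statistical and computational limits. Several points remain open.

- The upper and lower bounds differ by logarithmic factors.
- We do not claim that the factor $r$ in front of $\epsilon$ in Theorem 3 is optimal. The threshold $1/r$ also appears in robust subspace recovery, where there is evidence that it is computationally necessary [11].
- Unlike [20], our tuning uses upper bounds on $r$ and $\epsilon$.
- The constants are very large and each step is a semidefinite program. We make no claim about practical performance and report no simulations.

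The set of lines left out by $\mathcal L_\eta$ depends on $B^*$. This is unavoidable: if the adversary erases the only nonzero row of a matrix, the data do not reveal which row it was.

---

# Supplement

## 6 Basic notation

If $V=F_1\Sigma F_2^\top$ is a compact singular value decomposition, the *balanced factors* of $V$ are $F_1\Sigma^{1/2}$ and $F_2\Sigma^{1/2}$. We call their rows $g_\ell$, one for each line. Thus
$$V_{jk}=\langle g_j,g_k\rangle,\qquad\sum_\ell\|g_\ell\|_2^2=2\|V\|_N.$$
We say that $V$ is *flat* if $\|g_\ell\|_2^2\le t\pi_\ell$ for every $\ell$. In that case $\sqrt p\,|V_{jk}|\le t$.

We use two standard facts. First, $\|G_1G_2^\top\|_N\le\|G_1\|_F\|G_2\|_F$. Second, multiplying lines by numbers in $[0,1]$ increases no singular value.

The design operator of the clean sample is $\mathfrak X^\circ$.

## 7 Proof of Theorem 1

### 7.1 Design properties

**Definition 4.** Let $K,\rho\ge1$.

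Property $\mathrm{TP}(K,\rho)$ holds if every flat $V$ satisfies
$$\|V\|_F^2\le K\big(n^{-1}\|\mathfrak X(V)\|_2^2+\|V\|_N+\rho\big).$$

Property $\mathrm{MP}(\rho)$ holds if there are a set of lines $H_0$, a set $O\subset[n]$ and a vector $z\in\mathbb R^n$ with
$$t\pi(H_0)\le\rho,\qquad th|O|\le\rho n,\qquad\|z\|_\infty\le h,\qquad\|\mathfrak X^*z\|_{\rm op}\le n/2,$$
such that $\bar y_i=\mathfrak X_i(Z^*)+z_i$ for every $i\notin O$ that lies on no line of $H_0$.

### 7.2 Deterministic bounds

We first show that the algorithm decreases $\Phi$.

**Lemma 5.** *For all $G_1,G_2$,*
$$\operatorname{ld}(G_1G_2^\top)\le\tfrac12\log\det(I+G_1^\top G_1)+\tfrac12\log\det(I+G_2^\top G_2),\tag{4}$$
*with equality for balanced factors. Moreover, for any state and any matrix $Y$,*
$$\operatorname{ld}(Y)\le\operatorname{ld}(Z^w)-\operatorname{tr}\Lambda_1+\|W_1YW_2\|_N.\tag{5}$$

*Proof.* Write $G_1G_2^\top=F_1\Sigma F_2^\top$ and set $A_a=[\,I,\;F_a^\top G_a\,]$ for $a=1,2$. Then $A_1A_2^\top=I+\Sigma$. By the Cauchy–Binet formula and the Cauchy–Schwarz inequality,
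$$\det(I+\Sigma)^2\le\det(A_1A_1^\top)\det(A_2A_2^\top).$$
Also $\det(A_aA_a^\top)=\det(I+G_a^\top F_aF_a^\top G_a)\le\det(I+G_a^\top G_a)$. This proves (4). For balanced factors, $G_a^\top G_a=\Sigma$, so equality holds.

For (5), factor $Y=G_1G_2^\top$ so that $W_1G_1$ and $W_2G_2$ are the balanced factors of $W_1YW_2$. Concavity of $\log\det$ at the point $W_a^{-2}$ gives
$$\log\det(I+G_aG_a^\top)\le\operatorname{ld}(Z^w)-\operatorname{tr}\Lambda_a+\|W_aG_a\|_F^2 .$$
Now average over $a$ and use (4), noting that $\operatorname{tr}\Lambda_1=\operatorname{tr}\Lambda_2$. ∎

**Lemma 6 (Progress).** *A halving in Step 1 produces a state and lowers $\Phi$ by at least $0.8\kappa\pi_\ell$. A move in Step 3 lowers $\Phi$ by at least $1$.*

*Proof.* By concavity, replacing $x_i$ by $x_i'$ changes the first term of $\Phi$ by at most $\sum_i\omega_i(|x_i'|-|x_i|)$.

Halving $w_\ell$ preserves (2). It lowers the first term by at least $\frac12\sum_{i\text{ on }\ell}\omega_i|x_i|$. It also halves the row $g_\ell$ of one balanced factor of $Z^w$. Since $g_\ell^\top(I+\Sigma)^{-1}g_\ell=\Lambda_{\ell\ell}$, inequality (4) shows that $\operatorname{ld}(Z^w)$ changes by at most
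$$\tfrac12\log(1-\tfrac34\Lambda_{\ell\ell})\le-\tfrac38\Lambda_{\ell\ell}.$$
So $\Phi$ drops by at least $\frac38M_\ell-\kappa\pi_\ell\log2\ge0.8\kappa\pi_\ell$.

In Step 3, the new weights $w'=w/\sqrt u$ satisfy $w'\le2w$. Hence
$$|x_i'|\le4w_{(i)}|\bar y_i-\mathfrak X_i(Z')-\nu_i'|,\qquad\operatorname{ld}(Z'^{\,w'})\le\operatorname{ld}(4Z'^{\,w}).$$
By (5) and $\log u_\ell\le u_\ell-1$, the new objective is at most $\Phi-M+J\le\Phi-1$. ∎

The next lemma holds for all matrices, whatever the size of their entries.

**Lemma 7 (Flattening).** *For every matrix $E$ there is $\alpha\in(0,1]^d$ such that $V=E^\alpha$ is flat and*
$$t\,\pi(\{\ell:\alpha_\ell<1\})\le2\|V\|_N.$$

*Proof.* Let $\alpha$ minimize $\|E^\alpha\|_N+t\sum_\ell\pi_\ell\log(1/\alpha_\ell)$ over $(0,1]^d$. A minimizer exists because the function tends to infinity when a coordinate tends to $0$.

Let $g_\ell$ be the rows of the balanced factors of $V$. Multiplying $\alpha_\ell$ by $\beta$ changes the nuclear norm by at most $\frac12(\beta^2-1)\|g_\ell\|_2^2$. By minimality,
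$$\tfrac12(\beta^2-1)\|g_\ell\|_2^2\ge t\pi_\ell\log\beta\qquad\text{for }0<\beta\le1/\alpha_\ell .$$
Letting $\beta\uparrow1$ gives $\|g_\ell\|_2^2\le t\pi_\ell$. If $\alpha_\ell<1$, letting $\beta\downarrow1$ gives equality. Summing over these lines proves the last claim. ∎

For the rest of this subsection, assume $\mathrm{TP}(K,\rho)$, $\mathrm{MP}(\rho)$ and $\operatorname{rank}Z^*\le\rho$. For a state, write $\bar M=M+\rho$.

**Lemma 8 (Localization).** *For every state there is a set of lines $H\supset H_0$ such that $\Delta=((Z^*-Z)^w)_{\setminus H}$ satisfies*
$$t\pi(H)\le25K\bar M,\qquad\|\Delta\|_F\le7K\sqrt{\bar M},\qquad\sqrt p\max_{j,k}|\Delta_{jk}|\le t.$$

*Proof.* Apply Lemma 7 to $E=((Z^*-Z)^w)_{\setminus H_0}$, and let $H=H_0\cup\{\ell:\alpha_\ell<1\}$. Then $\Delta=V_{\setminus H}$, which gives the entrywise bound.

We have $\sum_q\sigma_q(Z^w)/(1+\sigma_q(Z^w))=\operatorname{tr}\Lambda_1\le M$. So at most $2M$ singular values of $Z^w$ exceed $1$, and the others sum to at most $2M$. Thus $V$ is the sum of a matrix of rank at most $\rho+2M$ and a matrix of nuclear norm at most $2M$. Projecting on the column space of the first matrix and on its orthogonal complement gives
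$$\|V\|_N\le\sqrt{2\bar M}\,\|V\|_F+2\bar M.\tag{6}$$

Put $e_i=\mathfrak X_i(V)$ and $b_i=w_{(i)}(\nu_i-z_i)$. Then $|e_i|\le t\le h$ and $|b_i|\le2h$, so $e_i(e_i-b_i)\le3th$ for every $i$. If $i$ lies on $H_0$, then $e_i=0$.

Now let $i\notin O$ lie off $H_0$. Then $x_i=\mathfrak X_i(E)-b_i$. The number $e_i$ is $\mathfrak X_i(E)$ times a factor in $(0,1]$, so $e_i(e_i-b_i)\le e_ix_i$. Therefore
$$\frac1n\,e_i(e_i-b_i)\le\frac tn\min\{|x_i|,3h\}\le4\omega_i|x_i|.$$
By (2) and MP,
$$\frac1n\sum_ie_ib_i=\frac1n\big\langle V,(\mathfrak X^*(\nu-z))^w\big\rangle\le\frac32\|V\|_N .$$
Summing over $i$, and using $th|O|\le\rho n$, we obtain
$$n^{-1}\|\mathfrak X(V)\|_2^2\le4M+3\rho+\tfrac32\|V\|_N.$$

Property TP and (6) now give
$$\|V\|_F^2\le K\big(4\bar M+\tfrac52\|V\|_N\big)\le9K\bar M+3.54K\sqrt{\bar M}\,\|V\|_F .$$
Hence $\|V\|_F\le7K\sqrt{\bar M}$, and $\|V\|_N\le12K\bar M$ by (6). Finally, $t\pi(H)\le\rho+2\|V\|_N\le25K\bar M$. ∎

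We next show that correcting $Z$ off $H$ makes the reweighted nuclear norm small. Note that $Z$ may be huge on the lines of $H$.

**Lemma 9.** *In the setting of Lemma 8, let $\Xi=\sum_{\ell\in H}M_\ell$ and $T=W_1(Z^w+\Delta)W_2$. Then*
$$\|T\|_N\le8K\sqrt{\bar M}\,\big(\sqrt\rho+\sqrt{2\Xi}\big).$$

*Proof.* The singular value decomposition of $Z^w$ shows that
$$W_1Z^wW_2=\Lambda_1^{1/2}U\Lambda_2^{1/2}\qquad\text{with }\|U\|_{\rm op}\le1.$$
This matrix has Frobenius norm at most $\sqrt M$. So $\|T\|_F\le\sqrt M+\|\Delta\|_F\le8K\sqrt{\bar M}$.

Let $H_1$ be the set of rows in $H$, and let $S$ be the coordinate projection on $H_1$. Let $P_1$ be the orthogonal projection on the range of $W_1S$. Define $H_2$ and $P_2$ in the same way for columns.

The matrix $Z^w+\Delta-(Z^*)^w$ is supported on the lines of $H$. Therefore
$$(I-P_1)T(I-P_2)=(I-P_1)W_1(Z^*)^wW_2(I-P_2),$$
and this matrix has rank at most $\rho$. It follows that
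$$\|T\|_N\le\sqrt\rho\,\|T\|_F+\|P_1T\|_N+\|TP_2\|_N.\tag{7}$$

Since $P_1$ has rank $|H_1|$ and $P_1W_1S=W_1S$,
$$\|P_1\Lambda_1^{1/2}\|_F^2=|H_1|-\|P_1W_1\|_F^2=|H_1|-\|W_1S\|_F^2-\|P_1W_1(I-S)\|_F^2 .$$
Also $|H_1|-\|W_1S\|_F^2=\sum_{j\in H_1}\Lambda_{jj}$. Hence
$$\|P_1\Lambda_1^{1/2}\|_F^2+\|P_1W_1(I-S)\|_F^2=\sum_{j\in H_1}\Lambda_{jj}.$$
Because $\Delta=(I-S)\Delta$, the Cauchy–Schwarz inequality gives
$$\|P_1T\|_N\le\|P_1\Lambda_1^{1/2}\|_F\sqrt M+\|P_1W_1(I-S)\|_F\|\Delta\|_F\le8K\sqrt{\bar M}\Big(\sum_{j\in H_1}\Lambda_{jj}\Big)^{1/2}.$$
The same bound holds for $TP_2$, with $H_2$ in place of $H_1$. The two sums add up to at most $\Xi$, so (7) finishes the proof. ∎

**Theorem 10 (Every stopping point is good).** *Let $\kappa=10^{-7}K^{-3}t$. When the algorithm stops,*
$$\tfrac12M+\tfrac38\kappa\,\pi(D)\le1039K^2\rho .$$

*Proof.* Take $H$ and $\Delta$ from Lemma 8. We exhibit a good feasible point for Step 2.

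- Off the lines of $H$, let $Z'=Z^*$ and $\nu'=z$, and put $u_\ell=\max\{1/4,w_\ell^2\}$.
- On the lines of $H$, let $Z'=Z$ and $\nu'=\nu$, and put $u_\ell=64$.

The new weights $w'$ are $\min\{2w_\ell,1\}$ off $H$ and $w_\ell/8$ on $H$.

*Feasibility.* Split $(\mathfrak X^*\nu')^{w'}$ into three parts: the block off $H$, the rows in $H$, and the rest of the columns in $H$. The first has operator norm at most $n/2$ by MP. Each of the other two has norm at most $\frac18\cdot2\cdot n$ by (2). So the total is at most $n$. Also $w'_{(i)}|\nu_i'|$ is at most $h$ off $H$ and at most $h/4$ on $H$.

*The loss.* Samples on $H$ keep their residuals, so they contribute at most $4\Xi$ to $J$. Samples off $H$ and outside $O$ contribute nothing. For $i\in O$ off $H$,
$$w_{(i)}|\bar y_i-\mathfrak X_i(Z^*)-z_i|=|x_i-\mathfrak X_i(\Delta)+b_i|\le|x_i|+3h,$$
with $b_i$ as in the proof of Lemma 8. Since $\omega_i(|x_i|+3h)\le3th/n$, these samples contribute at most $12\rho$.

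*The other terms.* We have $Z'^{\,w}=Z^w+\Delta$, so Lemma 9 bounds the nuclear norm. The last term of $J$ is at most $32\kappa\pi(H)-\frac38\kappa\pi(D)$. Altogether,
$$J\le4\Xi+12\rho+32K\sqrt{\bar M}\big(\sqrt\rho+\sqrt{2\Xi}\big)+32\kappa\pi(H)-\tfrac38\kappa\pi(D).$$

Step 1 has finished, so by Lemma 8,
$$\Xi\le4\kappa\pi(H)\le10^{-5}\bar M/K^2.$$
The three terms containing $\Xi$ or $\pi(H)$ therefore sum to at most $\bar M/4$. Also $32K\sqrt{\bar M\rho}\le\bar M/4+1024K^2\rho$. Hence
$$J\le\tfrac12M+1037K^2\rho-\tfrac38\kappa\pi(D).$$
The algorithm stopped, so every feasible point has $J>M-2$. The claim follows because $K^2\rho\ge1$. ∎

### 7.3 Properties of the random sample

**Proposition 11.** *There is $K\lesssim1$ such that the following holds. Suppose $n\ge t\log^2(et)\max_\ell\pi_\ell^{-1}$. With probability at least $1-e^{-v}$, every flat $V$ satisfies*
$$\|V\|_F^2\le K\big(n^{-1}\|\mathfrak X^\circ(V)\|_2^2+\|V\|_N+1+t^2v/n\big).$$

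*Proof.* Let $\Pi_n$ be the empirical law of the clean positions, and let $d_\pi=\max_\ell\pi_\ell^{-1}$. For flat $V$, put
$$a_\ell=g_\ell/\sqrt{t\pi_\ell},\qquad f(j,k)=\langle a_j,a_k\rangle.$$
Then $\sqrt p\,V_{jk}=tf(j,k)$, $\|a_\ell\|_2\le1$ and $\sum_\ell\|a_\ell\|_2^2\le2d_\pi\|V\|_N/t$.

*An event that does not depend on $V$.* Fix an integer $1\le q\le Q:=\lceil\log_2(2t)\rceil$, and let $m=\lceil C4^q\log(et)\rceil$. For $A=(A_\ell)_\ell\in(\mathbb R^m)^d$, define
$$\phi_A(j,k)=\mathbf 1\big\{|\langle A_j,A_k\rangle|/m>\tfrac34\,2^{-q}\big\}.$$
For each $A$ we have $\mathbb E\exp(\frac n2\Pi\phi_A-n\Pi_n\phi_A)\le1$, because $1-e^{-1}\ge1/2$.

Let $\gamma$ be the standard Gaussian law on $(\mathbb R^m)^d$. Integrate over $A\sim\gamma$, then apply Markov's inequality and the variational formula for relative entropy. With probability at least $1-e^{-v-q}$, every probability measure $\gamma'$ satisfies
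$$\int\big(\tfrac12\Pi\phi_A-\Pi_n\phi_A\big)\,d\gamma'\le\frac{\mathrm{KL}(\gamma'\|\gamma)+v+q}n.\tag{8}$$
These events hold for all $q$ together with probability at least $1-e^{-v}$.

*One level of $f$.* Let $\Gamma$ be a standard Gaussian matrix with $m$ rows. Apply (8) to $\gamma'=\bigotimes_\ell\mathcal N(\Gamma a_\ell,I_m)$ and average over $\Gamma$. The mean relative entropy is
$$\frac m2\sum_\ell\|a_\ell\|_2^2\le\frac{md_\pi\|V\|_N}{t}.$$
Under the averaged law, $\langle A_j,A_k\rangle/m$ is a mean of $m$ iid terms. Each term is a product of two centered Gaussian variables of variance at most $2$, and has expectation $f(j,k)$. By Bernstein's inequality, the mean deviates from $f(j,k)$ by more than $2^{-q}/4$ with probability at most $t^{-2}$. Thus
$$\Pi(|f|>2^{-q})\le2\,\Pi_n(|f|>2^{-q-1})+\frac3{t^2}+\frac2n\Big(\frac{md_\pi\|V\|_N}t+v+q\Big).\tag{9}$$

*Summing the levels.* Pointwise,
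$$f^2\le t^{-2}+4\sum_{q=1}^Q4^{-q}\mathbf 1\{|f|>2^{-q}\},\qquad\sum_{q=1}^Q4^{-q}\mathbf 1\{|f|>2^{-q-1}\}\le\tfrac{16}3f^2 .$$
Multiplying (9) by $4^{1-q}t^2$ and summing over $q$ gives
$$t^2\,\Pi f^2\lesssim t^2\,\Pi_nf^2+1+\frac{t\,d_\pi\log^2(et)}n\|V\|_N+\frac{t^2v}n .$$
Finally, $\|V\|_F^2\le\mu t^2\,\Pi f^2$ and $t^2\,\Pi_nf^2=n^{-1}\|\mathfrak X^\circ(V)\|_2^2$. ∎

**Lemma 12.** *Suppose $\bar\epsilon\le1$. With probability at least $1-4e^{-v}$,*
$$\frac1n\|\mathfrak X^{\circ*}\xi\|_{\rm op}\lesssim\frac{\sigma r_{n,\delta}}{\sqrt r},\qquad\sum_i|\xi_i|\mathbf 1\{|\xi_i|>h_0\}\le3\sigma\bar\epsilon n .$$

*Proof.* We use two published facts.

- Let $G$ be a $d_1\times d_2$ matrix with independent centered Gaussian entries. Suppose their variances are at most $n_0$ and sum to at most $n_1$ on every line. Then $\mathbb E\|G\|_{\rm op}\lesssim\sqrt{n_1}+\sqrt{n_0\log d}$ [1, Theorem 3.1].
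- Let $\xi/\sigma$ have independent centered $1$-subgaussian coordinates, let $g$ be a standard Gaussian vector, and let $\mathcal T$ be a bounded symmetric set. With probability at least $1-2e^{-v}$,
$$\sup_{a\in\mathcal T}\langle\xi,a\rangle\lesssim\sigma\Big(\mathbb E\sup_{a\in\mathcal T}\langle g,a\rangle+\sqrt v\sup_{a\in\mathcal T}\|a\|_2\Big)$$
[21, Theorems 8.5.5 and 8.6.1].

By Chernoff's bound, with probability at least $1-e^{-v}$, each cell is sampled at most $n_0=2\mu n/p+4v$ times and each line at most $n_1=2\mu n/(d_1\wedge d_2)+4v$ times. Condition on such positions. Let $\mathcal T$ consist of the vectors $(\beta_{j_i^\circ}\beta'_{k_i^\circ})_{i\in[n]}$ with $\beta,\beta'$ of unit length. These vectors have norm at most $\sqrt{n_0}$. The two facts give
$$\|\mathfrak X^{\circ*}\xi\|_{\rm op}\lesssim\sigma\sqrt p\,\big(\sqrt{n_1}+\sqrt{n_0v}\big),$$
which is the first claim.

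For the second claim, the Cauchy–Schwarz inequality gives
$$\mathbb E\big[e^{|\xi_i|/\sigma}\mathbf 1\{|\xi_i|>h_0\}\big]\le(2e^2)^{1/2}\big(2e^{-h_0^2/2\sigma^2}\big)^{1/2}=2\bar\epsilon.$$
So the exponential of the sum divided by $\sigma$ has expectation at most $e^{2n\bar\epsilon}$. Apply Markov's inequality and use $v\le n\bar\epsilon$. ∎

**Proposition 13.** *Use the tuning (3), and suppose $\bar\epsilon\le\eta^2/(C_1^2r)$. On the events of Proposition 11 and Lemma 12, properties $\mathrm{TP}(K,20r)$ and $\mathrm{MP}(20r)$ hold for every $B^*$ and every adversary.*

*Proof.* The tuning gives $t^2\bar\epsilon\le r$ and $th_0\bar\epsilon/s\le r$. Hence $th\bar\epsilon\le r$.

For flat $V$, replacing $\epsilon n$ samples lowers $n^{-1}\|\mathfrak X^\circ(V)\|_2^2$ by at most $t^2\epsilon$. Since $1+t^2\bar\epsilon\le2r$, property TP follows.

Let $O$ consist of the replaced indices and those with $|\xi_i|>h_0$. Lemma 12 and $h_0\ge2\sigma$ give
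$$|O|\le\tfrac52\bar\epsilon n,\qquad\sum_{i\in O}|\xi_i|\le\tfrac52h_0\bar\epsilon n.$$
In particular, $th|O|\le20rn$.

Put a line $\ell$ in $H_0$ if the sum of $|\xi_i|/s$, over the $i\in O$ whose clean position is on $\ell$, exceeds $n\pi_\ell/4$. Each sample lies on two lines, so $\pi(H_0)\le20h\bar\epsilon$. Thus $t\pi(H_0)\le20r$.

Set $z_i=\xi_i/s$ for $i\notin O$ off $H_0$, and $z_i=0$ otherwise. Then $\|z\|_\infty\le h$. With $\xi_O$ denoting $\xi$ restricted to $O$,
$$\mathfrak X^*z=(\mathfrak X^{\circ*}\xi/s)_{\setminus H_0}-(\mathfrak X^{\circ*}\xi_O/s)_{\setminus H_0}.$$
The first matrix has operator norm at most $n/4$ if $C_2$ is large. The second has absolute row sums at most $\sqrt p\,n\pi_j/4$ and absolute column sums at most $\sqrt p\,n\pi_k/4$. Its operator norm is at most the geometric mean of these two numbers, which is $n/4$. ∎

### 7.4 Conclusion

*Accuracy.* For $\lambda=1$ we have $\max_\ell\pi_\ell^{-1}\le d$, so Proposition 11 applies. With probability at least $1-5e^{-v}\ge1-\delta$, the conclusion of Proposition 13 holds.

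Theorem 10 with $\rho=20r$ then gives $M\lesssim r$ and $t\pi(D)\lesssim r$. Lemma 8, applied to the final state, gives $t\pi(H)\lesssim r$ and $\|\Delta\|_F\lesssim\sqrt r$. The constants here depend only on $K$, so $\pi(D\cup H)\le\eta$ if $C_1$ is large.

Off $D$ we have $w_jw_k>1/4$. Therefore
$$p^{-1/2}\|(\hat B-B^*)_{\setminus(D\cup H)}\|_F\le4s\|\Delta\|_F\lesssim s\sqrt r.\tag{10}$$
This is the stated bound.

*Running time.* We have $t,h\le n$ and $s\ge\sigma/\sqrt n$. The objective is nonnegative and starts at a value at most $th\log(1+\|y\|_\infty/s)$. By Lemma 6, the number of steps is polynomial.

Because $\Phi$ never increases, $\log(1/w_\ell)$, $\log(1+|x_i|)$ and $\log(1+\|Z^w\|_{\rm op})$ stay polynomially bounded. So the program in Step 2 has a Lipschitz constant, and a relevant sublevel set, of at most exponential size. It is strictly feasible at $(0,0,2\cdot\mathbf 1)$, with at least exponentially small slack. The ellipsoid method therefore solves it to accuracy $1$ in polynomial time. ∎

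## 8 Proof of Theorem 3

Put $\eta^2=C_3\,r(\bar\epsilon+d/n)v^2$ with $C_3$ large. If $\eta\ge1$, the claim is trivial, so assume $\eta<1$. Let $Q=\lfloor\log_2(1/\eta)\rfloor$, and let $\pi^{(q)}$ be the prices for $\lambda=2^q$, where $|q|\le Q$.

**Lemma 14.** *Suppose $\pi^{(q)}(H_q)\le\eta$ for each $|q|\le Q$. Then the fraction of cells that lie on a line of every $H_q$ is at most $4(Q+1)\eta^2$.*

*Proof.* The set $H_q$ contains at most a fraction $2^q\eta$ of the rows and $2^{-q}\eta$ of the columns. The cells with $j\in H_{-Q}$ or $k\in H_Q$ thus form a fraction at most $4\eta^2$.

Any other cell in question has $j\notin H_{-Q}$ and $j\in H_Q$. So for some $q$ we have $j\notin H_q$ and $j\in H_{q+1}$, and then $k\in H_q$. For each of the $2Q$ values of $q$, such cells form a fraction at most $2\eta^2$. ∎

*The estimator.* For each $q$, run the algorithm with prices $\pi^{(q)}$ and tuning (3). Call the outputs $\hat B^{(q)}$ and $D_q$. Set $\tilde B_{jk}=\hat B^{(q)}_{jk}$ for the smallest $q$ such that $j,k\notin D_q$. If there is no such $q$, set $\tilde B_{jk}=0$.

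*The event.* All the prices are at least $\eta/d$. Also $r/\eta\le n$, so $\log(et)\lesssim v$. For large $C_3$, Propositions 11 and 13 therefore apply to every $\pi^{(q)}$. Since $2Q\le\log_2n$, the total failure probability is at most $(2Q+5)e^{-v}\le\delta$. The running time is bounded as in Section 7.4.

*Cells left unassigned.* As in Section 7.4, run $q$ ends with $M\lesssim r$ and $\pi^{(q)}(D_q)\le\eta$. By Lemma 14, the unassigned cells form a fraction at most $4(Q+1)\eta^2$.

*Cells off $D_q$.* Neither the definition of a state nor its total load involves the prices. We may therefore apply Lemma 8 to the final state of run $q$ with each of the prices $\pi^{(q')}$. This gives sets $H_{q,q'}$ with $\pi^{(q')}(H_{q,q'})\le\eta$ such that, as in (10),
$$p^{-1}\big\|(\hat B^{(q)}-B^*)_{\setminus(D_q\cup H_{q,q'})}\big\|_F^2\lesssim s^2r\lesssim\sigma^2\eta^2 .$$
The last inequality follows from (3), using $p\le dn$, $r\bar\epsilon\le\eta^2$ and $\bar\epsilon\log(e/\bar\epsilon)\le\bar\epsilon v\le\eta^2$.

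By Lemma 14, all but a fraction $4(Q+1)\eta^2$ of the cells lie off $H_{q,q'}$ for some $q'$. So the cells off $D_q$ contribute $O((Q+1)\eta^2)$ to $\mathcal E(\hat B^{(q)},B^*)$. Summing over $q$,
$$\mathcal E(\tilde B,B^*)\lesssim(Q+1)^2\eta^2\lesssim r(\bar\epsilon+d/n)v^4 .\qquad∎$$

## 9 Proof of Proposition 2

We treat contamination and sampling separately. Part (i) follows by taking the larger of the two bounds.

*Contamination.* Let $b_a=\lceil8\eta d_a/r\rceil$ for $a=1,2$, so that $8\eta d_a\le rb_a\le9\eta d_a$. Let $B_0=0$. Let $B_1$ equal $A>0$ on $r$ blocks of size $b_1\times b_2$ with disjoint rows and columns, and zero elsewhere. Its support has density
$$\theta=rb_1b_2/p\in[64\eta^2/r,\;81\eta^2/r].$$

Removing $2\eta d_1$ rows and $2\eta d_2$ columns removes at most half of this support. So for every $\hat B$,
$$\mathcal L_\eta(\hat B,B_0)+\mathcal L_\eta(\hat B,B_1)\ge A\sqrt{\theta/2}.$$

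Couple the clean samples of the two models so that the positions agree and each label differs with probability at most $\theta\min\{1,A/\sigma\}$. Suppose this probability is at most $\epsilon/4$. By Markov's inequality, with probability at least $3/4$, at most $\epsilon n$ labels differ. The adversary under $B_1$ then changes them to the labels under $B_0$, and the two data sets coincide.

Hence, under one of the two models, $\mathcal L_\eta\ge\frac12A\sqrt{\theta/2}$ with probability at least $3/8$. The choice $A=\sigma\epsilon/(4\theta)$ gives the bound $c\sigma\epsilon\sqrt r/\eta$. If $\epsilon\ge324\eta^2/r$, then $\theta\le\epsilon/4$ and $A$ may be arbitrary.

*Sampling.* Assume $d_1\ge d_2$, and use no contamination. Let $b=\lceil20\eta d_2/r\rceil$, so that $20\eta d_2\le rb\le21\eta d_2$. Choose $r$ disjoint groups of $b$ columns. On each pair of a row and a group, let $B^*$ be constant and equal to $\pm A$, with independent uniform signs. Let $B^*$ vanish elsewhere. Its rank is at most $r$.

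Flipping one sign changes the law of the sample, in total variation, by at most
$$\min\Big\{\frac{nb}p,\;\frac A\sigma\sqrt{\frac{nb}p}\Big\}.$$
The first bound is a union bound on hitting the $b$ affected cells. The second is Pinsker's inequality.

Suppose this minimum is at most $1/5$. Then each entry in the support has error at least $A$ with probability at least $2/5$. So, with probability at least $1/4$, at least a fifth of the support has such an error. The lines left out by $\mathcal L_\eta$ cover at most a fraction $\eta+1/20\le1/10$ of the support. On this event,
$$\mathcal L_\eta^2\ge\frac{A^2\,d_1rb}{10\,p}.$$

The choice $A^2=\sigma^2p/(25nb)$ gives $\mathcal L_\eta^2\ge\sigma^2rd_1/(250n)$. If $n\le rd/(210\eta)$, then $nb/p\le1/5$ and $A$ may be arbitrary. The probability bound holds on average over the signs, so it holds for some fixed choice of them. ∎
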